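\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\y}{{\bf y}}
\newcommand{\one}{{\bf 1}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Optimal rates for occupation laws]
{Optimal rates and a convergence criterion for stick-breaking limits of Markov chain occupation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietz, Lippitt and Sethuraman showed that the occupation measure of a Markov chain with kernels $I+G/n$, where $G$ is a bounded generator on a countable space, converges in law to a Markovian stick-breaking measure under an ergodicity condition. We find the exact order of this convergence in Wasserstein distance. From a stationary start it is $r(\log n)/n$, where $r(t)$ is the mean number of new states seen by time $t$ by the stationary process with generator $G$. The constants depend only on a bound for the jump rates. On finite spaces we find the exact order for every generator and initial law: it is $1/n$ plus the error in the mean. The analogous formula on infinite spaces is shown to be false. We also give a necessary and sufficient condition for convergence when $G$ is only non-explosive and the kernels only satisfy $n(K_n-I)\to G$ entry-wise.
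\end{abstract}

\subjclass[2020]{60G57, 60J10, 60F05}
\keywords{GEM, Dirichlet, inhomogeneous, Markov, stick breaking, occupation, Wasserstein distance, range}

\maketitle

\section{Introduction and summary}

This article asks when, and how fast, the occupation measure of a Markov chain that moves at time $n$ with probability of order $1/n$ approaches a stick-breaking measure. The limit was identified for countable spaces by Dietz, Lippitt and Sethuraman \cite{DLS}. We replace the hypotheses of their theorem by a necessary and sufficient condition. In their setting, we show that the speed is governed by the number of distinct states visited, and not by the number of moves.

We first review the limit measures and the chains, and then describe the results informally.

\subsection{GEM measures and urns}
Let $\{B_j\}_{j\ge1}$ be iid Beta$(\theta,1)$ variables. The weights
\begin{equation}\label{gem}
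P_j=(1-B_j)B_1\cdots B_{j-1},\qquad j\ge1,
\end{equation}
form a GEM$(\theta)$ sequence. Placing them at iid locations gives the Dirichlet process \cite{JS}, which is the limit of the color proportions in a P\'olya urn \cite{BM}. The GEM sequence is itself the limit of the normalized table sizes in the Chinese restaurant process, or of the normalized cycle lengths of an Ewens permutation \cite{Pitman}.

Sharp Wasserstein rates are known in two extreme cases. For a P\'olya urn with finitely many colors the rate is $1/n$. This is due to Goldstein and Reinert \cite{GR} for two colors and to Janson \cite{Janson} in general. For the whole sequence of cycle lengths of a random permutation, Arratia, Barbour and Tavar\'e \cite{ABT2} found the order $(\log n)/n$.

\subsection{Time-inhomogeneous Markov chains}
Let $G$ be a bounded generator on a countable space $\X$. Let $\{T_n\}_{n\ge1}$ have transition kernels $K_n=I+G/n$ for large $n$, and put
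$$\nu_n=\frac1n\sum_{k=1}^n\delta_{T_k}.$$
Such chains arise in simulated annealing, where Gantert \cite{Gantert} observed that the law of large numbers fails. For finite $\X$ and $G$ without zero entries, Dietz and Sethuraman \cite{DS} found the limit law of $\nu_n$ from its moments; see also \cite{EV}. The main theorem of \cite{DLS} (Theorem 2.12 there) treats countable $\X$. It says that if $G=\theta(Q-I)$ has no zero rows and the initial law $\pi$ satisfies $\pi Q^n\to\mu$, a stationary distribution, then
\begin{equation}\label{msb}
\nu_n\Rightarrow\nu=\sum_{j\ge1}P_j\delta_{T'_j}.
\end{equation}
Here ${\bf T}'$ is the time reversal of the stationary $Q$-chain, independent of the weights \eqref{gem}. These measures were later applied to Bayesian inference and to gene expression \cite{LS}, \cite{LST}.

No rate is given in \cite{DLS}. The best one we know of for general $G$ is due to Bouguet and Cloez \cite{BC}, for finite $\X$ and irreducible $G$. They prove convergence for kernels $I+G/n+o(1/n)$. If the error is $O(n^{-1-\alpha})$ with $\alpha\le1$, and $\gamma$ is the spectral gap, they obtain the rate $n^{-u}$ on twice differentiable test functions for $u<\alpha/(A+\alpha+\alpha/\gamma)$, with a constant $A\ge1$. This exponent is less than $\min\{1/2,\alpha,\gamma\}$. The recent papers \cite{BBF} and \cite{Pem} concern other regimes, namely slower cooling and switching rates that are constant along the path.

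\subsection{A criterion for convergence}
Suppose only that $n(K_n-I)\to G$ entry-wise, where $G$ is non-explosive. It may be unbounded or reducible, and it may have zero rows. We show that $\nu_n$ converges in law if and only if $T_n$ does, and that the limit is always of stick-breaking type (Theorem \ref{criterion}). The proof uses a logarithmic time scale, as in \cite{BC}.

\subsection{Optimal rates}
Return to $K_n=I+G/n$, and let $W$ be the Wasserstein distance built on the $\ell^1$ norm. Let $r(t)$ be the mean number of states, other than the initial one, that the stationary process with generator $G$ visits by time $t$. Our main result (Theorem \ref{rate}) gives, from a stationary start,
\begin{equation}\label{main_intro}
W(\nu_n,\nu)\asymp\frac{r(\log n)}n .
\end{equation}
There is no assumption on mixing or on the size of $\X$. In contrast, the sequence of sojourns, through which \eqref{msb} is proved in \cite{DLS}, converges at the slower rate $(\log n)/n$.

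The reason for the gain is that the rounding errors in the many short visits to a state are smoothed out by the last, long visit. We make this precise for a GEM sequence with an arbitrary deterministic coloring (Theorem \ref{colored}). That estimate interpolates between the orders found in \cite{Janson} and \cite{ABT2}.

For other initial laws the error in the mean is a second lower bound, and it is natural to guess that
\begin{equation}\label{guess}
W(\nu_n,\nu)\asymp\frac{r(\log n)}n+\|\E\nu_n-\mu\|.
\end{equation}
We prove this on every finite space (Theorem \ref{finite}). We also prove it on countable spaces when the distance of the law of $T_n$ from $\mu$ is summable, or is regularly varying with index other than $-1$ (Corollary \ref{regular}). At index $-1$ it can fail (Theorem \ref{counter}).

\medskip
{\it Organization of the paper.}
Section \ref{results} contains the definitions, the statements of Theorems \ref{criterion}, \ref{colored}, \ref{rate}, \ref{finite} and \ref{counter}, and examples. The proofs follow, in the same order, in Section \ref{proofs}.

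\section{Statement of results}\label{results}

Throughout, $\X$ is finite or countable, measures are row vectors, and $\|\cdot\|$ is the $\ell^1$ norm. The set of probability vectors on a countable set carries the $\ell^1$ topology. The kernel $K_n$ governs the step from $T_n$ to $T_{n+1}$. The law of $T_n$ is $\pi_n$, and $\pi=\pi_1$. Positive constants $c,C$ may change from line to line, and $a_n\asymp b_n$ means $cb_n\le a_n\le Cb_n$ for large $n$.

For integrable random elements $U,V$ of $\ell^1$, let
$$W(U,V)=\inf\E\|U-V\|=\sup_f|\E f(U)-\E f(V)|,$$
where the infimum is over couplings and the supremum is over $1$-Lipschitz $f$. The equality is Kantorovich--Rubinstein duality. It shows that $W$ is convex: the distance between two mixtures with the same weights is at most the average distance between their components.

\subsection{Convergence of occupation laws}

\begin{defi}[Generator]
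A generator is a matrix $G$ on $\X$ with $G_{x,y}\ge0$ for $x\ne y$ and $q_x:=-G_{x,x}=\sum_{y\ne x}G_{x,y}<\infty$. It is non-explosive if the associated continuous-time chain $Z$, from any starting state, a.s.\ makes finitely many jumps in finite time. We write $p_t$ for its transition function, and call a probability vector $\mu$ stationary if $\mu p_t=\mu$ for all $t$.
\end{defi}

\begin{defi}[Stick-breaking and sojourn measures]
Let $\mu$ be stationary, and let $\{Z_t\}_{t\in\mathbb R}$ be the stationary chain with marginal $\mu$. Let $\iota_t-1$ be its number of jumps in $(-t,0)$. Define random probability measures on $\X$ and on $\N\times\X$ by
$$\nu=\int_0^\infty e^{-t}\delta_{Z_{-t}}\,dt,\qquad
\Xi=\int_0^\infty e^{-t}\delta_{(\iota_t,Z_{-t})}\,dt=:\sum_jP'_j\delta_{(j,Y'_j)}.$$
\end{defi}

These are the objects of \cite{DLS}, in a form that does not need boundedness. The reversed process has generator $G'_{x,y}=\mu_yG_{y,x}/\mu_x$ on the support of $\mu$, and ${\bf Y}'$ is its jump chain. Given ${\bf Y}'$, the weights ${\bf P}'$ come from breaking a stick with independent Beta$(1,q_{Y'_j})$ fractions. So $({\bf P}',{\bf Y}')$ has the law called MCcGEM$(G')$ in \cite{DLS}, and $\nu=\sum_jP'_j\delta_{Y'_j}$.

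When $G=\theta(Q-I)$ for a stochastic kernel $Q$, we may write
\begin{equation}\label{unif}
Z_{-t}=T'_{1+N_t},\qquad t\ge0,
\end{equation}
with $N$ independent of ${\bf T}'$. Here and below, $N$ is a Poisson process of rate $\theta$ with arrival times $\{\tau_j\}_{j\ge1}$ and $\tau_0=0$. Taking $B_j=e^{-(\tau_j-\tau_{j-1})}$ shows that $\nu$ is the measure in \eqref{msb}.

For the discrete chain, list the maximal constant runs of $T_1,\dots,T_n$ from last to first. Let $Y_{n,j}$ be the state and $nP_{n,j}$ the length of the $j$th run, and put $\Xi_n=\sum_jP_{n,j}\delta_{(j,Y_{n,j})}$.

\begin{theorem}[Convergence criterion]\label{criterion}
Let $G$ be a non-explosive generator, and let $\{K_n\}$ be stochastic kernels with $n(K_n-I)\to G$ entry-wise. For any initial law, the following are equivalent.
\begin{itemize}
\item[(1)] $\nu_n$ converges in law to a random probability measure on $\X$.
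\item[(2)] $\E\nu_n$ converges entry-wise to a probability vector.
\item[(3)] $\pi_n$ converges entry-wise to a probability vector $\mu$.
\end{itemize}
In that case $\mu$ is stationary, $\Xi_n\Rightarrow\Xi$ and $\nu_n\Rightarrow\nu$. If $G$ has at most one stationary distribution, then (1)--(3) are also equivalent to tightness of $\{\pi_n\}$.
\end{theorem}

If $\mu$ charges no absorbing state, then every $P'_j$ is positive, so $\Xi_n\Rightarrow\Xi$ gives $({\bf P}_n,{\bf Y}_n)\Rightarrow({\bf P}',{\bf Y}')$. The hypotheses of \cite{DLS} imply (3), by Lemma 3.5 there. Hence Theorem \ref{criterion} contains Theorems 2.10 and 2.12 of \cite{DLS}.

Every non-explosive $G$ with a stationary $\mu$ occurs: take $K_n=p_{1/n}$ and $\pi=\mu$. Tightness is not automatic, even for positive recurrent $G$. On $\X=\N$, changing row $n$ of $K_n$ to $\delta_{n+1}$ preserves the entry-wise limit, but gives $T_n=n$ when $T_1=1$.

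\subsection{Colored GEM sequences}

\begin{defi}[Blocks and colorings]\label{blocks}
Fix $\theta>0$. Cut $\{1,\dots,n\}$ between $k$ and $k+1$ with probability $\theta/(k+\theta)$, independently for $1\le k<n$. Let $\ell_{n,1},\ell_{n,2},\dots$ be the lengths of the blocks from right to left, followed by zeros. For a sequence $\y=\{y_j\}_{j\ge1}$ in a countable set of colors, put
$$A_n^\y=\sum_j\ell_{n,j}\delta_{y_j},\qquad \nu^\y=\sum_jP_j\delta_{y_j},\qquad R_k(\y)=\#\{y_1,\dots,y_k\},$$
where ${\bf P}$ is GEM$(\theta)$, $A_0^\y=0$ and $R_0(\y)=0$.
\end{defi}

By the Feller coupling \cite{ABT1}, \cite[Chapter 3]{Pitman}, $\{\ell_{n,j}\}_j$ has the law of the table sizes, in order of creation, in the Chinese restaurant process with parameter $\theta$ and $n$ customers.

\begin{theorem}[Colored GEM approximation]\label{colored}
There are $c,C>0$, depending only on $\theta$, such that for all $\y$ and $n\ge1$, with $t=\log n$,
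$$c\,\E\big[R_{N_t+2}(\y)-1\big]\le\E\sum_x\dist\big(n\nu^\y(x),\mathbb Z\big)\le W(A_n^\y,n\nu^\y)\le C\,\E R_{N_t+2}(\y).$$
\end{theorem}

\subsection{Rates for occupation laws}
We now take the kernels of \cite{DLS}. Let $M\ge1$ be an integer with $\sup_xq_x\le M$, and let
\begin{equation}\label{kernels}
K_n=I+\frac Gn\,\one(n>M).
\end{equation}
For a stationary $\mu$, define
$$r(t)=\E\,\#\{Z_s:0\le s\le t\}-1,\qquad \bar q=\sum_x\mu_xq_x,$$
where $Z_0\sim\mu$. Put also
$$\sigma_n=\pi_n-\mu,\qquad S_n=\sum_{k=1}^n\sigma_k=n(\E\nu_n-\mu).$$

\begin{theorem}[Optimal rate]\label{rate}
There are $c,C>0$, depending only on $M$, such that for all $\X$, $G$, $\mu$, $\pi$ and $n\ge2$,
\begin{equation}\label{sandwich}
c\,\big(r(\log n)+\|S_n\|\big)\le nW(\nu_n,\nu)\le C\,r(\log n)+\sum_{k=1}^n\|\sigma_k\|.
\end{equation}
When $\pi=\mu$, we have
\begin{align}
c\,\frac{r(\log n)}n&\le W(\nu_n,\nu)\le C\,\frac{r(\log n)}n,\label{stat1}\\
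c\,\frac{\bar q\log n}n&\le W(\Xi_n,\Xi)\le C\,\frac{\bar q\log n}n.\label{stat2}
\end{align}
\end{theorem}

\begin{cor}[General initial laws]\label{regular}
Suppose that $\bar q>0$ and
$$\sum_{k\le n}\|\sigma_k\|=O\big(r(\log n)+n\|\sigma_n\|\big).$$
This holds if $\|\sigma_n\|$ is summable, or is comparable to a regularly varying sequence of index other than $-1$. Then \eqref{guess} holds, and
$$W(\nu_n,\nu)\asymp\frac{r(\log n)}n+\|\pi_n-\mu\|.$$
\end{cor}

\begin{ex}\rm
Let $G=\theta(Q-I)$, where $\theta\le M$ and all rows of $Q$ equal $\mu$, which is not a point mass. Then $\nu$ is a Dirichlet process, and
$$r(t)=\sum_x(1-\mu_x)(1-e^{-\theta t\mu_x}).$$
Since $\sigma_n=\sigma_1\prod_{M<k<n}(1-\theta/k)$, the two sides of \eqref{sandwich} agree up to constants for every $\pi$:
$$nW(\nu_n,\nu)\asymp r(\log n)+\|\pi-\mu\|\sum_{k\le n}k^{-\theta}.$$
The term $r(\log n)$ has order $1$ if $\mu$ has finite support, order $\log\log n$ if $\mu$ is geometric, and order $(\log n)^s$ if $\mu_x\asymp x^{-1/s}$ with $0<s<1$. Averaging Theorem \ref{colored} over iid colors shows that $r(\log n)/n$ is also the exact rate for the Blackwell--MacQueen urn with countably many colors.
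\end{ex}

\subsubsection{Remarks}

{\bf 1.} We always have $r(t)=o(t)$; see Step 2 of Subsection \ref{rate_proof}. So, from a stationary start with $\bar q>0$, the occupation measure converges strictly faster than the sojourns do.

{\bf 2.} For irreducible $G$, $r(t)$ increases to $\#\X-1$. The stationary rate is then $O(1/n)$ exactly when $\X$ is finite.

{\bf 3.} When $\X$ is infinite, $\pi\ne\mu$, and the two sides of \eqref{sandwich} have different orders, we do not determine the order of $W(\nu_n,\nu)$. The next subsection shows that neither side gives it in general.

\subsection{Finite spaces and the error in the mean}
Let $\X$ be finite, let $G$ be any generator, and put $\mu=\lim_{t\to\infty}\pi e^{tG}$. Write $\pi-\mu=\sum_{\lambda\in\Lambda}v_\lambda$, where $v_\lambda\neq0$ is a generalized left eigenvector of $-G$ with eigenvalue $\lambda$. Then $\Re\lambda>0$ for $\lambda\in\Lambda$. Let $m_\lambda$ be the least $m$ with $v_\lambda(G+\lambda I)^m=0$.

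\begin{theorem}[Exact order on finite spaces]\label{finite}
Let $\X$ be finite, let the kernels be \eqref{kernels}, and suppose that $\pi$ is not concentrated on absorbing states. Then, with constants depending on $G$, $M$ and $\pi$,
$$W(\nu_n,\nu)\asymp\frac1n+\|\E\nu_n-\mu\|\asymp\frac1n+\sum_{\lambda\in\Lambda}\frac{(\log n)^{m_\lambda-1+\one(\lambda=1)}}{n^{\Re\lambda}},$$
and \eqref{guess} holds.
\end{theorem}

In the excluded case the chain never moves, and $W(\nu_n,\nu)=0$. Note that $\lambda=1$ costs an extra logarithm, while non-real $\lambda$ with $\Re\lambda=1$ do not. When the latter dominate, the upper bound in \eqref{sandwich} is not sharp.

\begin{ex}\rm
Take two states with $G_{1,2}=G_{2,1}=a>0$. This is the coin-turning chain of \cite{EV}, and $\nu(1)$ is Beta$(a,a)$. From the uniform law the rate is $1/n$ for every $a$. From a fixed state it is $n^{-2a}$, $(\log n)/n$ or $1/n$, according as $a<1/2$, $a=1/2$ or $a>1/2$.
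\end{ex}

The following improves the rate in \cite{BC} for perturbed kernels.

\begin{cor}[Perturbed kernels]\label{perturbed}
Let $G$ be irreducible on a finite space with at least two points, and let $\gamma$ be the least real part of a non-zero eigenvalue of $-G$. Let $\tilde\nu_n$ be the occupation measure of a chain with kernels $\tilde K_n=I+G/n+O(n^{-1-\alpha})$, where $0<\alpha<\gamma$. Then, for any initial law, $W(\tilde\nu_n,\nu)$ is $O(n^{-\alpha})$, $O((\log n)/n)$ or $O(1/n)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.
\end{cor}

On infinite spaces, oscillations that cancel in the mean can survive in the small atoms of $\nu_n$.

\begin{theorem}[The mean does not suffice]\label{counter}
There are an irreducible, positive recurrent generator on a countable space and an initial law such that, for the kernels \eqref{kernels} with $M=1$,
$$r(\log n)+\|S_n\|=O(\log n)\quad\text{and}\quad\sum_{k\le n}\|\sigma_k\|=O(\log^2n),$$
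while $\limsup_n\, nW(\nu_n,\nu)/(\log n)^p=\infty$ for every $p<2$. In particular, \eqref{guess} is false in general.
\end{theorem}

\section{Proofs}\label{proofs}

We begin with a bound on the effect of changing the initial law.

\begin{lemma}\label{initial}
Suppose two chains ${\bf T},\tilde{\bf T}$, with marginals $\pi_k,\tilde\pi_k$, have the same kernels from time $j$ on. Then
$$W\Big(\sum_{k=j}^n\delta_{T_k},\sum_{k=j}^n\delta_{\tilde T_k}\Big)\le\sum_{k=j}^n\|\pi_k-\tilde\pi_k\|.$$
\end{lemma}

\begin{proof}
Let $f$ be $1$-Lipschitz and $L_k=\sum_{i=k}^n\delta_{T_i}$. Then
$$f(L_j)-f(0)=\sum_{k=j}^n\big[f(L_k)-f(L_{k+1})\big].$$
The conditional mean of the $k$th term given $T_k=x$ is at most $1$ in absolute value, and is the same function of $x$ for both chains.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}: Convergence criterion}

{\it Step 1.} Let $m,n\to\infty$ with $n/m\to e^A$, where $A>0$. The {\it record} of ${\bf T}$ on $[m,n]$ consists of the states of its successive runs, together with the numbers $\log(k/m)$ for those $k\in[m,n)$ with $T_{k+1}\ne T_k$. We claim that, given $T_m=x$, it converges in law to the record of the states and jump times of $Z$ on $[0,A]$, given $Z_0=x$.

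Indeed, for each state $y$ and $t>0$, as $k\to\infty$,
$$\prod_{k\le i<ke^t}K_i(y,y)\to e^{-q_yt},\qquad
\frac{K_k(y,z)}{1-K_k(y,y)}\to\frac{G_{y,z}}{q_y}\quad(z\ne y,\ q_y>0).$$
Fix a finite list of states and apply the Markov property at the successive switches. The law of the logarithmic switch times, restricted to the event that the record has this list of states, converges weakly to the corresponding sub-probability measure for $Z$. By non-explosion, the masses of these limits sum to $1$ over all finite lists. This proves the claim.

\smallskip
{\it Step 2.} Assume (3), and take $m=\lceil ne^{-A}\rceil$. By Scheff\'e's lemma, $\|\pi_m-\mu\|\to0$. So the record on $[m,n]$ converges to that of $Z$ started from $\mu$. Looking at the last state gives $\mu=\mu p_A$. Thus $\mu$ is stationary, and we may shift the time interval of $Z$ to $[-A,0]$.

The part of $\Xi_n$ contributed by the times $k\in(m,n]$ is, up to an error tending to $0$ in probability, a continuous function of the record. It converges in law to $\int_0^Ae^{-t}\delta_{(\iota_t,Z_{-t})}dt$. The omitted parts of $\Xi_n$ and $\Xi$ have masses $m/n$ and $e^{-A}$. Letting $A\to\infty$ gives $\Xi_n\Rightarrow\Xi$. Projecting to $\X$ gives $\nu_n\Rightarrow\nu$, and so (1) holds.

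\smallskip
{\it Step 3.} The coordinates of $\nu_n$ are bounded, so (1) implies (2). Assume (2), with limit $\mu$. Fix $x$ and $q>q_x$. For large $i$ we have $K_i(x,x)\ge(i/(i+1))^q$. Hence
$$\pi_l(x)\ge(k/l)^q\pi_k(x)\qquad\text{for large $k$ and all $l\ge k$}.$$
For $0<\epsilon<1$, the averages of $\pi_l(x)$ over $n<l\le(1+\epsilon)n$ and over $(1-\epsilon)n<l\le n$ both tend to $\mu_x$. Therefore
$$(1+\epsilon)^{-q}\limsup_n\pi_n(x)\le\mu_x\le(1-\epsilon)^{-q}\liminf_n\pi_n(x).$$
Letting $\epsilon\to0$ gives (3).

\smallskip
{\it Step 4.} Clearly (3) implies tightness. Conversely, assume tightness, and let $\pi_{n_i}\to\chi$. Along a further subsequence, $\pi_{\lceil n_ie^{-A}\rceil}\to\chi_A$ for every $A\in\N$. The family $\{\chi_A\}$ is tight, and $\chi=\chi_Ap_A$ by Step 1. Choose $A\to\infty$ along a sequence for which $\chi_A\to\chi_\infty$ in norm. Then $\|\chi-\chi_\infty p_A\|\to0$ along it.

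For a countable chain, $p_t$ has an entry-wise limit $p_\infty$ as $t\to\infty$, and $p_\infty p_t=p_\infty$. So $\chi=\chi_\infty p_\infty$ is stationary. If there is at most one stationary distribution, all limit points of $\{\pi_n\}$ agree, and (3) holds. \qed

\subsection{Proof of Theorem \ref{colored}: Colored GEM approximation}

We first treat a random value of $n$, for which the colors are conditionally independent. We use the following form of Tavar\'e's representation by a Yule process with immigration \cite{Tavare}; see also \cite[Section 3.4]{Pitman}. Write $(\theta)_m$ for the rising factorial, and let $\{\xi_j\}$ be iid exponential variables of mean $1$, independent of $N$.

\begin{prop}[\cite{Tavare}]\label{yule}
Let $a>1$ and $a_j=ae^{-\tau_j}$. Given $\{\tau_j\}$, let $\{g_j\}$ be independent, where $g_j$ is geometric on $\{1,2,\dots\}$ with mean $a_j$ if $a_j\ge1$, and $g_j=0$ otherwise. Then $H=\sum_jg_j$ satisfies
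\begin{equation}\label{nb}
\P(H=m)=\frac{(\theta)_m}{m!}\,a^{-\theta}(1-1/a)^m,\qquad m\ge0.
\end{equation}
Given $H=m$, the sequence $\{g_j\}$ has the law of $\{\ell_{m,j}\}$. Also, $\{a_j\xi_j\}$ has the law of $\{a\zeta P_j\}$, where $\zeta$ is a Gamma$(\theta)$ variable independent of ${\bf P}$.
\end{prop}

The next lemma is the smoothing estimate for a single color.

\begin{lemma}\label{smooth}
Let $a_1,\dots,a_k\ge1$ be numbers, and let $g_1,\dots,g_k$ be independent geometric variables on $\{1,2,\dots\}$ with these means. Then
$$W\Big(\sum_{j=1}^kg_j,\sum_{j=1}^ka_j\xi_j\Big)\le2+\sum_{j=2}^k\frac{a_j}{a_1}.$$
\end{lemma}

\begin{proof}
If $a_1>1$, we may take $g_1=\lceil b\xi_1\rceil$, where $b=-1/\log(1-1/a_1)\in[a_1-1,a_1]$. So $W(g_1,a_1\xi_1)\le2$, and this also holds if $a_1=1$. It remains to compare $a_1\xi_1+U$ with $a_1\xi_1+V$, where $U=\sum_{j\ge2}g_j$ and $V=\sum_{j\ge2}a_j\xi_j$.

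A sum of $g_j$ independent exponentials of mean $1$ is exponential with mean $a_j$. So we may realize $V$ as a sum of $U$ such exponentials. Then
$$\E[V-U\mid U]=0,\qquad\E(V-U)^2=\E U=\sum_{j\ge2}a_j.$$
For $1$-Lipschitz $f$, put $\phi(u)=\E f(u+a_1\xi_1)$. Then $\phi'=(\phi-f)/a_1$ is $(2/a_1)$-Lipschitz. Taylor's formula gives $|\E\phi(V)-\E\phi(U)|\le\E(V-U)^2/a_1$.
\end{proof}

Below, random indices and multipliers, as in $A_H^\y$ and $H\nu^\y$, are independent of the blocks and of ${\bf P}$.

\begin{lemma}\label{poissonized}
If $H$ has the law \eqref{nb}, then
$$W(A_H^\y,H\nu^\y)\le2\theta+2(2+\theta)\,\E R_{N_{\log a}}(\y).$$
\end{lemma}

\begin{proof}
By Proposition \ref{yule}, $A_H^\y$ has the law of $\sum_jg_j\delta_{y_j}$, and $a\zeta\nu^\y$ has the law of $\sum_ja_j\xi_j\delta_{y_j}$. Deleting from the second sum the terms with $a_j<1$ costs $\E\sum_ja_j\one(a_j<1)=\theta$.

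Given $\{\tau_j\}$, both vectors have independent coordinates, so we can couple them color by color. By Lemma \ref{smooth}, a color that first appears at index $j$ costs at most
$$\one(a_j\ge1)\Big(2+\sum_{i>j}e^{-(\tau_i-\tau_j)}\Big).$$
The inner sum has mean $\theta$ and is independent of $\tau_j$. So the mean cost is at most $(2+\theta)\P(N_{\log a}\ge j)$. Summing over the colors,
$$W(A_H^\y,a\zeta\nu^\y)\le\theta+(2+\theta)\E R_{N_{\log a}}(\y).$$
Finally, $W(a\zeta\nu^\y,H\nu^\y)\le W(a\zeta,H)\le W(a\zeta\nu^\y,A_H^\y)$, since total mass is a $1$-Lipschitz function.
\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{colored}}
Write $w_n(\y)=W(A_n^\y,n\nu^\y)$, $\y^+=\{y_{j+1}\}_{j\ge1}$ and $\beta=\theta/(\theta+1)$. Constants depend only on $\theta$. To pass from $H$ to a fixed $n$, we remove two blocks. Removing one gives the bound on average over $n$, and removing another performs this averaging.

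\smallskip
{\it Step 1.} Let $D_n=n-\ell_{n,1}$. From Definition \ref{blocks},
\begin{align}
\P(D_n<m)&=\prod_{k=m}^{n-1}\frac k{k+\theta},&&1\le m\le n,\label{cdf}\\
\P(D_n=m)&=\frac{(\theta)_m}{m!}\prod_{k=1}^{n-1}\frac k{k+\theta}\le C\,\frac{(m+1)^{\theta-1}}{n^\theta},&&0\le m<n,\label{pmf}
\end{align}
and $\E D_n=\beta(n-1)$. On the other hand,
$$\P(\lfloor nB_1\rfloor<m)=\prod_{k=m}^{n-1}\Big(\frac k{k+1}\Big)^\theta.$$
By Bernoulli's inequality, these factors are all at most those in \eqref{cdf} if $\theta\ge1$, and all at least those if $\theta\le1$. So $D_n$ and $\lfloor nB_1\rfloor$ are stochastically ordered, and their distance is the difference of their means. Both means lie in $[\beta n-1,\beta n]$. Hence $W(D_n,nB_1)\le2$.

Given $D_n=m$, the remaining blocks are distributed as those of $\{1,\dots,m\}$. Thus
$$A_n^\y\stackrel d=(n-D_n)\delta_{y_1}+A_{D_n}^{\y^+},\qquad
n\nu^\y\stackrel d=(n-nB_1)\delta_{y_1}+nB_1\nu^{\y^+}.$$
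Replacing $nB_1$ by $D_n$ in the last expression costs at most $4$. The map $v\mapsto v+(n-\|v\|)\delta_{y_1}$ is $2$-Lipschitz, so
\begin{equation}\label{peel1}
w_n(\y)\le4+2W\big(A_{D_n}^{\y^+},D_n\nu^{\y^+}\big).
\end{equation}
Conditioning on $D_n$ instead, and using convexity,
\begin{equation}\label{peel2}
w_n(\y)\le4+\E\, w_{D_n}(\y^+).
\end{equation}

\smallskip
{\it Step 2.} We claim that, for every integer $a\ge2$,
\begin{equation}\label{average}
\sum_{a\le n<2a}w_n(\y)\le Ca\,\E R_{N_{\log a}+1}(\y).
\end{equation}
Let $H$ have the law \eqref{nb}, and let $(U,V)$ be an optimal coupling of $A_H^{\y^+}$ and $H\nu^{\y^+}$. Put $h(s)=(1-1/a)^{-s}$. On $[0,2a]$ we have $h\le16$ and $|h'|\le32/a$. By \eqref{nb} and \eqref{pmf}, for $a\le n<2a$,
$$\P(D_n=m)=c_{n,a}\,h(m)\one(m<n)\,\P(H=m),\qquad c_{n,a}=a^\theta\prod_{k=1}^{n-1}\frac k{k+\theta}\le C.$$

Let $f$ be $1$-Lipschitz with $f(0)=0$, and put $F(v)=f(v)h(\|v\|)\one(\|v\|<n)$. Since $A_m^{\y^+}$ and $m\nu^{\y^+}$ both have norm $m$,
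$$\E f\big(A_{D_n}^{\y^+}\big)-\E f\big(D_n\nu^{\y^+}\big)=c_{n,a}\,\E[F(U)-F(V)].$$
On $\{\|v\|<n\}$ the function $F$ is $80$-Lipschitz and bounded by $32a$. Let $\Omega_n$ be the event that exactly one of $\|U\|,\|V\|$ is less than $n$. Taking the supremum over $f$ gives
$$W\big(A_{D_n}^{\y^+},D_n\nu^{\y^+}\big)\le C\big(\E\|U-V\|+a\,\P(\Omega_n)\big).$$
The coupling does not depend on $n$. As $\|U\|$ and $\|V\|$ are integers,
$$\sum_n\P(\Omega_n)=\E\big|\|U\|-\|V\|\big|\le\E\|U-V\|.$$
Summing \eqref{peel1} over $n$ therefore bounds the left side of \eqref{average} by $Ca(1+\E\|U-V\|)$. The claim follows from Lemma \ref{poissonized} and the inequality $1+R_k(\y^+)\le2R_{k+1}(\y)$.

\smallskip
{\it Step 3.} In \eqref{peel2}, use $w_0=0$ and $w_1\le2$. Split the other values of $D_n$ into the intervals $[a,2a)$, where $a=2,4,8,\dots$ and $a<n$. By \eqref{pmf}, and \eqref{average} applied to $\y^+$,
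$$w_n(\y)\le6+C\sum_a(a/n)^\theta\,\E R_{N_{\log a}+1}(\y^+)\le C\,\E R_{N_{\log n}+2}(\y).$$
This is the upper bound.

\smallskip
{\it Step 4.} The middle inequality of the theorem holds because $A_n^\y$ has integer coordinates. This use of the distance to the integers follows \cite{ABT2}.

The function $s\mapsto\E\dist(sB_1,\mathbb Z)$ is continuous and positive on $(0,\infty)$. It tends to $1/4$ at infinity, because $B_1$ has a density. So it is bounded below by some $c>0$ on $[1/2,\infty)$.

Suppose that the color $x$ first appears at an index $j\ge2$. By \eqref{gem}, $n\nu^\y(x)=B_{j-1}X$, where $X$ is independent of $B_{j-1}$ and $X\ge nB_1\cdots B_{j-2}(1-B_j)$. The variables $-\log B_i$ are exponential with rate $\theta$. Hence
$$\E\dist(n\nu^\y(x),\mathbb Z)\ge c\,\P(X\ge1/2)\ge c\,2^{-\theta}\,\P(N_{\log n}\ge j-2).$$
Summing over the colors other than $y_1$ gives the lower bound. \qed

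\subsection{Proof of Theorem \ref{rate} and Corollary \ref{regular}: Optimal rate}\label{rate_proof}

{\it Step 1.} Choose $\theta=M$ and $Q=I+G/M$. With this choice,
\begin{equation}\label{feller}
K_{M+k}=\frac k{k+\theta}\,I+\frac\theta{k+\theta}\,Q,\qquad k\ge1.
\end{equation}
So $T_1=\dots=T_{M+1}$, and $T_{M+1},\dots,T_{M+m}$ can be generated as follows. Cut $\{1,\dots,m\}$ as in Definition \ref{blocks}. Then label the blocks from left to right by an independent $Q$-chain started from $\pi$.

Assume through Step 3 that $\pi=\mu$. The labels, read from right to left, are then an initial segment of a stationary reversed chain ${\bf T}'$ that is independent of the blocks. We treat two colorings at once:
\begin{itemize}
\item[(a)] $y_j=T'_j$, with $L_n=n\nu_n$;
\item[(b)] $y_j=(\text{number of runs in }T'_1,\dots,T'_j,\ T'_j)$, with $L_n=n\Xi_n$.
\end{itemize}
By \eqref{unif}, $\nu^\y$ has the law of $\nu$ in case (a) and of $\Xi$ in case (b). If $\kappa$ is the number of blocks of $\{1,\dots,n-M\}$, then
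\begin{equation}\label{rep}
L_n\stackrel d=A_{n-M}^\y+M\delta_{y_\kappa}\quad(n>M),\qquad L_n\stackrel d=n\delta_{y_1}\quad(n\le M).
\end{equation}

\smallskip
{\it Step 2.} Put $\rho_j=\P(y_{j+1}\notin\{y_1,\dots,y_j\})$. In case (b), $\rho_j=\bar q/\theta$. In case (a), by time reversal, $\rho_j$ is the probability that the stationary $Q$-chain does not return to its initial state within $j$ steps. It decreases to $0$, since $\mu$ is carried by recurrent states.

In both cases
$$\psi(k)=\sum_{j=1}^k\rho_j=\E R_{k+1}(\y)-1,$$
extended linearly between integers, is concave and non-decreasing, with $\psi(0)=0$. By \eqref{unif}, $\E\psi(N_t)$ equals $r(t)$ in case (a) and $\bar qt$ in case (b). In particular, $r(t)=o(t)$.

Let $t=\log n\ge\log2$. Since $\theta\ge1$, the Paley--Zygmund inequality gives $\P(N_t\ge t/2)\ge c$. Thus
\begin{equation}\label{psi}
\E\psi(N_t)\ge c\,\psi(t).
\end{equation}

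\smallskip
{\it Step 3.} Condition on $\y$. By \eqref{rep} and Theorem \ref{colored}, the distance between $L_n$ and $n\nu^\y$ is at most $C\,\E[R_{N_t+2}(\y)\mid\y]$.

We need a second bound for colorings that are constant for a long time. Let $J=\inf\{j:y_{j+1}\ne y_1\}$. Since $\E D_m\le\beta m$, the mean total length of the blocks with index greater than $J$ is at most $n\beta^J$. The same bound holds for the mean of $n\sum_{j>J}P_j$. The extra mass $M$ in \eqref{rep} lies off $y_1$ only if there is such a block. So both $L_n$ and $n\nu^\y$ are within mean distance $Cn\beta^J$ of $n\delta_{y_1}$.

For $u\ge1$ we have $\min(u,v)\le u-1+\min(1,v)$. Also $\P(J=j)\le\rho_j$. Averaging the two bounds over $\y$ gives
$$W(L_n,n\nu^\y)\le C\,\E\psi(N_t+1)+C\sum_{j\ge1}\rho_j\min(1,n\beta^j).$$
The last sum is $\E\psi(N^*)$, where $\P(N^*\ge j)=\min(1,n\beta^j)$. Both $N_t+1$ and $N^*$ have mean at most $Ct$. By Jensen's inequality, concavity and \eqref{psi},
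$$W(L_n,n\nu^\y)\le C\psi(Ct)\le C\,\E\psi(N_t).$$
This gives the upper bounds in \eqref{stat1} and \eqref{stat2}.

Averaging the first inequality of Theorem \ref{colored} over $\y$ shows that every integer-valued random vector is at distance at least $c\,\E\psi(N_t+1)\ge c\,\E\psi(N_t)$ from $n\nu^\y$. This gives the lower bounds.

\smallskip
{\it Step 4.} Now let $\pi$ be arbitrary. The upper bound in \eqref{sandwich} follows from \eqref{stat1} and Lemma \ref{initial}. The bound $nW(\nu_n,\nu)\ge c\,r(\log n)$ used only that $n\nu_n$ is integer-valued. Since $\E\nu=\mu$, we also have $nW(\nu_n,\nu)\ge\|S_n\|$. This proves Theorem \ref{rate}.

\smallskip
{\it Step 5.} The vector $k\sigma_{k+1}-(k-1)\sigma_k$ equals $\sigma_k(I+G)$ for $k>M$, and equals $\sigma_k=\sigma_1$ for $k\le M$. Summing over $k$,
\begin{equation}\label{identity}
n\sigma_{n+1}=S_n(I+G)-M\sigma_1G,\qquad n\ge M.
\end{equation}
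Since $\|uG\|\le2M\|u\|$, it follows that $n\|\sigma_n\|\le C(1+\|S_n\|)$. If $\bar q>0$, then $r(\log n)\ge r(\log2)>0$, and so
$$r(\log n)+n\|\sigma_n\|\le C\big(r(\log n)+\|S_n\|\big)\le CnW(\nu_n,\nu).$$
Under the hypothesis of Corollary \ref{regular}, the upper bound in \eqref{sandwich} is at most a constant times the left side. So all three quantities are comparable. The hypothesis is clear for summable $\|\sigma_n\|$, and follows from Karamata's theorem for an index greater than $-1$. \qed

\subsection{Proof of Theorem \ref{finite} and Corollary \ref{perturbed}: Finite spaces}

We first show that an irreducible chain forgets its early history, including its early occupation counts.

\begin{lemma}\label{forget}
Let $G$ be irreducible on a finite space with at least two points. Let the kernels be \eqref{kernels}, and let $\gamma$ be as in Corollary \ref{perturbed}.
\begin{itemize}
\item[(1)] If $0<\gamma'<\gamma$, there is $C$ such that $\|uK_k\cdots K_{n-1}\|\le C(k/n)^{\gamma'}\|u\|$ for all $k\le n$ and all $u$ with sum $0$.
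\item[(2)] There are $C,\epsilon>0$ with the following property. For $k\le n$, consider the law of $v+\sum_{k<i\le n}\delta_{T_i}$ given $T_k=x$, where $v$ is a non-negative integer vector of mass $k$. For any two choices of $(x,v)$, these laws are within $C(k/n)^\epsilon$ in total variation.
\end{itemize}
\end{lemma}

\begin{proof}
On the real vectors with sum $0$, the eigenvalues of $G$ have real part at most $-\gamma$. So there is an inner product on this space with $\langle uG,u\rangle\le-\gamma'\langle u,u\rangle$. Then
$$\langle uK_i,uK_i\rangle\le(1-2\gamma'/i+C/i^2)\langle u,u\rangle,$$
and (1) follows by multiplying.

For (2), put $b=\lfloor(n/k)^{1/3}\rfloor$, $m=kb$ and $m'=kb^2$, so that $n\ge m'b$. We may assume $b\ge2M+2$. By (1), the two chains can be coupled to agree at time $m$ with probability at least $1-Cb^{-\gamma'}$. On this event, run them together until time $m'$. Their count vectors then differ by an integer vector $u$ with sum $0$ and $\|u\|\le2m$. So it suffices to compare $L=\sum_{m'<i\le n}\delta_{T_i}$ with its translate by $u$, given $T_{m'}=z_0$.

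Write $K_t=(1-M/t)I+(M/t)Q$ as in \eqref{feller}. Let $t_1<\dots<t_l$ be the times in $[m',n)$ at which $Q$ is used, and let $z_1,\dots,z_l$ be the states chosen. With $t_0=m'$ and $t_{l+1}=n$, we have $L=\sum_{i=0}^l(t_{i+1}-t_i)\delta_{z_i}$. The probability of this configuration is
\begin{equation}\label{config}
\prod_{t=m'}^{n-1}\Big(1-\frac Mt\Big)\prod_{i=1}^l\frac M{t_i-M}\,Q_{z_{i-1},z_i}.
\end{equation}
Call the configuration good if every length $t_{i+1}-t_i$ exceeds $2m$ and $\{z_0,\dots,z_l\}=\X$.

The first condition fails with probability at most
$$\frac{Cm}{m'}+\sum_{t\ge m'}\frac{2mM^2}{t^2}\le\frac Cb.$$
The irreducible $Q$-chain misses some state during $l$ steps with probability at most $C\eta^l$, for some $\eta<1$. So the second condition fails with probability at most
$$C\prod_{t=m'}^{n-1}\big(1-(1-\eta)M/t\big)\le Cb^{-(1-\eta)M}.$$

In a good configuration, for each $x$, add $u(x)$ to the length of the first interval labeled $x$. The lengths stay positive and their sum is unchanged. This map is injective, it changes $L$ to $L+u$, and it moves each $t_i$ by at most $2m$. By \eqref{config}, it multiplies the probability by at least $1-\sum_{i=1}^l2m/(t_i-M)$. The mean of this sum is at most $Cm/m'=C/b$. Hence, for every set $F$,
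$$\P(L\in F+u)\ge\P(L\in F)-C/b-Cb^{-(1-\eta)M},$$
which proves (2).
\end{proof}

\subsubsection{Proof of Theorem \ref{finite}}\label{finite_proof}
Put
$$b_n=1+\sum_{\lambda\in\Lambda}n^{1-\Re\lambda}(\log n)^{m_\lambda-1+\one(\lambda=1)}.$$

{\it Step 1.} We show that $1+\|S_n\|\asymp b_n$. We have $\sigma_n=\sum_\lambda v_{\lambda,n}$, where $v_{\lambda,n}=v_\lambda\Phi_n(G)$ and $\Phi_n(z)=\prod_{M<k<n}(1+z/k)$. By Euler's product formula,
$$n^{-z}\Phi_n(z)\to\Phi(z):=\frac{M!}{\Gamma(M+1+z)}$$
locally uniformly in $\mathbb C$, and so with all derivatives. Expanding $\Phi_n$ about $-\lambda$ gives
\begin{equation}\label{spectral}
v_{\lambda,n}=\frac{n^{-\lambda}(\log n)^{m_\lambda-1}}{(m_\lambda-1)!}\Big(\Phi(-\lambda)\,v_\lambda(G+\lambda I)^{m_\lambda-1}+o(1)\Big).
\end{equation}
Here $\Phi(-\lambda)\ne0$ whenever $\Re\lambda\le1$.

Let $S_{\lambda,n}=\sum_{k\le n}v_{\lambda,k}$. These vectors lie in independent subspaces, so $\|S_n\|$ is comparable to $\sum_\lambda\|S_{\lambda,n}\|$. If $\Re\lambda>1$, then $S_{\lambda,n}$ is bounded. If $\lambda=1$, summing \eqref{spectral} gives $\|S_{1,n}\|\asymp(\log n)^{m_1}$. In the remaining cases $I+G$ is invertible on the generalized eigenspace, so \eqref{identity} and \eqref{spectral} give
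$$1+\|S_{\lambda,n}\|\asymp1+n\|v_{\lambda,n+1}\|\asymp n^{1-\Re\lambda}(\log n)^{m_\lambda-1}.$$
This proves the claim. From \eqref{spectral} we also get, for each $\epsilon>0$,
\begin{equation}\label{weighted}
n\|\sigma_n\|+\sum_{k\le n}(k/n)^\epsilon\|\sigma_k\|\le Cb_n.
\end{equation}

\smallskip
{\it Step 2.} If $\mu$ charges a non-absorbing state, then $r(\log2)>0$. Otherwise $\pi$ charges a state $x$ with $\mu_x=0$, and $\|S_n\|\ge\pi(x)$. Since $r$ is bounded, in both cases $r(\log n)+\|S_n\|\asymp b_n$. By \eqref{sandwich}, it remains to show that $nW(\nu_n,\nu)\le Cb_n$.

\smallskip
{\it Step 3.} Let $f$ be $1$-Lipschitz with $f(0)=0$. By \eqref{stat1}, it suffices to bound the difference between the means of $f(n\nu_n)$ under the initial laws $\pi$ and $\mu$. Choose one state in each communicating class, and let $o(x)$ be the one in the class of $x$. Put
$$L^{(k)}=k\,\delta_{o(T_n)}+\sum_{k<i\le n}\delta_{T_i},\qquad
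\phi_k(x)=\E\big[f(L^{(k-1)})-f(L^{(k)})\mid T_k=x\big].$$
The function $\phi_k$ is defined by starting the chain from $x$ at time $k$, so it does not depend on the initial law. Also $|\phi_k|\le2$. Since $L^{(0)}=n\nu_n$ and $L^{(n)}=n\delta_{o(T_n)}$,
$$\E_\pi f(n\nu_n)-\E_\mu f(n\nu_n)=\sum_x\sigma_n(x)f(n\delta_{o(x)})+\sum_x\sum_{k=1}^n\sigma_k(x)\phi_k(x).$$
The first sum is at most $n\|\sigma_n\|$ in absolute value. If $x$ is transient, then $\sigma_k(x)\ge0$ for all $k$, so $x$ contributes at most $2S_n(x)$ in absolute value to the second.

Let $x$ be recurrent. From $x$ the chain stays in the class of $x$, so $o(T_n)=o(x)$. Thus $\phi_k(x)$ is the mean of the bounded function
$$v\mapsto f(v+\delta_x-\delta_{o(x)})-f(v)$$
at $k\delta_{o(x)}+\sum_{k<i\le n}\delta_{T_i}$. In $\phi_1(x)$, condition on the path up to time $k$. Lemma \ref{forget}(2), applied to the class of $x$, gives $|\phi_k(x)-\phi_1(x)|\le C(k/n)^\epsilon$. (If the class is a single point, then $\phi_k(x)=0$.) Hence
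$$\Big|\sum_{k\le n}\sigma_k(x)\phi_k(x)\Big|\le2|S_n(x)|+C\sum_{k\le n}(k/n)^\epsilon\|\sigma_k\|.$$
By Step 1 and \eqref{weighted}, all these terms are $O(b_n)$, uniformly in $f$. \qed

\subsubsection{Proof of Corollary \ref{perturbed}}
Fix $\gamma'\in(\alpha,\gamma)$, and let $K_n$ be as in \eqref{kernels}. For $1\le j\le n$, let $U_j$ be the vector of occupation counts at time $n$ of the chain that uses $\tilde K_i$ for $i<j$ and $K_i$ for $i\ge j$. Then $U_n$ has the law of $n\tilde\nu_n$.

The chains $j$ and $j+1$ have the same law up to time $j$. Given that part of the path, their laws at time $j+1$ differ by at most $Cj^{-1-\alpha}$ in norm. By Lemmas \ref{initial} and \ref{forget}(1),
$$\sum_{j<n}W(U_j,U_{j+1})\le C\sum_{j<k\le n}j^{-1-\alpha}(j/k)^{\gamma'}\le C\sum_{k\le n}k^{-\alpha}.$$
By \eqref{sandwich} and Lemma \ref{forget}(1), the same bound holds for $W(U_1,n\nu)$. Adding the two bounds and dividing by $n$ gives the result. \qed

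\subsection{Proof of Theorem \ref{counter}: The mean does not suffice}

{\it Step 1.} Let $\Pi$ be the $5\times5$ matrix with all entries $1/5$. Let $D$ be a real matrix that annihilates the constant vectors, preserves their orthogonal complement, and has minimal polynomial $(z^2+1)^2$ there. For small $\eta>0$, the matrix $Q_0=\Pi+\eta D$ is positive and doubly stochastic. Put $G_0=Q_0-I$ and $\lambda=1-i\eta$.

There is a complex column vector $h$ with sum $0$ such that $h_0=(G_0+\lambda I)h\ne0$ and $(G_0+\lambda I)h_0=0$. After scaling, $h_0(x_0)=1$ for some $x_0$. Then
\begin{equation}\label{jordan}
(e^{sG_0}h)(x_0)=e^{-\lambda s}\big(s+h(x_0)\big).
\end{equation}

Let $t_m=2^{m^2}$ for $m\ge1$. Partition $\N$ into finite sets $I_m$ with $\#I_m\ge e^{3t_m}$. Let $\omega$ be the law that spreads mass $2^{-m}$ uniformly over $I_m$. On $\X=\{1,\dots,5\}\times\N$, define
$$Q_{(x,l),(x',l')}=Q_0(x,x')\,\omega(l'),\qquad G=Q-I,\qquad\pi=\delta_{x_0}\otimes\omega.$$
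This generator is irreducible, and its stationary law $\mu$ is the product of the uniform law and $\omega$. Take $M=\theta=1$.

Each $\sigma_n$ is the product of $\omega$ and the corresponding vector for $G_0$. The non-zero eigenvalues of $-G_0$ are $1\pm i\eta$, with Jordan blocks of size $2$. So Step 1 of Subsection \ref{finite_proof} gives $\|\sigma_n\|=O((\log n)/n)$ and $\|S_n\|=O(\log n)$. Also $r(t)\le t$. This proves the two upper bounds in the theorem.

\smallskip
{\it Step 2.} Suppose that $nW(\nu_n,\nu)=O(\log^pn)$ for some $p\in[1,2)$. Define
$$f_m(v)=\Re\sum_{x=1}^5\sum_{l\in I_m}\frac{h(x)\,|v(x,l)|^\lambda}{\Gamma(1+\lambda)},$$
with $0^\lambda=0$. Since $\Re\lambda=1$, these functions are Lipschitz, uniformly in $m$. Let $L_n=\sum_{k=2}^{n+1}\delta_{T_k}$. By our supposition, \eqref{stat1} and the triangle inequality,
$$|\E_\pi f_m(L_n)-\E_\mu f_m(L_n)|\le C\log^p(n+2),\qquad n\ge0.$$
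Put $t=t_m$, and replace $n$ by an independent $H$ with law \eqref{nb}, where $a=e^t$ and $\theta=1$. This variable is stochastically smaller than $e^t\xi_1$. So $\E H^3\le6e^{3t}$, and
\begin{equation}\label{contra}
|\E_\pi f_m(L_H)-\E_\mu f_m(L_H)|\le Ct^p.
\end{equation}

\smallskip
{\it Step 3.} By \eqref{feller} and Proposition \ref{yule}, $L_H$ has the law of $\sum_{j\le N_t}g_j\delta_{X_{N_t-j}}$, where $\{X_k\}_{k\ge0}$ is an independent $Q$-chain with the given initial law. The second coordinates of the $X_k$ are iid with law $\omega$.

Unless two blocks have the same second coordinate in $I_m$, the value of $f_m$ at this vector is $\sum_jf_m(g_j\delta_{X_{N_t-j}})$. Given the blocks, the exceptional event has probability at most $H^2/\#I_m$, and on it the two values differ by at most $CH$. So their means differ by at most $C\,\E H^3/\#I_m\le C$.

The points $\log a_j=t-\tau_j$, for $j\le N_t$, form a Poisson process of rate $1$ on $[0,t]$, and $N_t-j$ is the number of points below $\log a_j$. Let $g(a)$ denote a geometric variable with mean $a$. By the Mecke formula for a Poisson process,
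$$\E_\pi\sum_jf_m(g_j\delta_{X_{N_t-j}})=2^{-m}\,\Re\int_0^t(e^{sG_0}h)(x_0)\,\frac{\E[g(e^s)^\lambda]}{\Gamma(1+\lambda)}\,ds.$$
Under $\mu$ the corresponding mean is $0$, because $h$ has sum $0$.

Lemma \ref{smooth} with $k=1$ gives $\E[g(e^s)^\lambda]=\Gamma(1+\lambda)e^{\lambda s}+O(1)$. By \eqref{jordan}, the integral is therefore $t^2/2+O(t)$. So \eqref{contra} implies $2^{-m}t_m^2\le Ct_m^p$ for all $m$. This is false for $t_m=2^{m^2}$, and the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{ABT1} R. Arratia, A. D. Barbour and S. Tavar\'e, Poisson process approximations for the Ewens sampling formula. {\it Ann. Appl. Probab.} {\bf 2} (1992), 519--535.

\bibitem{ABT2} R. Arratia, A. D. Barbour and S. Tavar\'e, A tale of three couplings: Poisson--Dirichlet and GEM approximations for random permutations. {\it Combin. Probab. Comput.} {\bf 15} (2006), 31--62.

\bibitem{BBF} M. Bena\"im, M. Bravo and M. Faure, On the occupation measure of evolution models with vanishing mutations. arXiv:2602.06829.

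\bibitem{BM} D. Blackwell and J. B. MacQueen, Ferguson distributions via P\'olya urn schemes. {\it Ann. Statist.} {\bf 1} (1973), 353--355.

\bibitem{BC} F. Bouguet and B. Cloez, Fluctuations of the empirical measure of freezing Markov chains. {\it Electron. J. Probab.} {\bf 23} (2018); arXiv:1705.02121.

\bibitem{DLS} Z. Dietz, W. Lippitt and S. Sethuraman, Stick-breaking processes, clumping, and Markov chain occupation laws. {\it Sankhya A} {\bf 85} (2023), 129--171. Numbering refers to arXiv:1901.08135.

\bibitem{DS} Z. Dietz and S. Sethuraman, Occupation laws for some time-nonhomogeneous Markov chains. {\it Electron. J. Probab.} {\bf 12} (2007), 661--683.

\bibitem{EV} J. Engl\"ander and S. Volkov, Turning a coin over instead of tossing it. {\it J. Theoret. Probab.} {\bf 31} (2018), 1097--1118.

\bibitem{Gantert} N. Gantert, Laws of large numbers for the annealing algorithm. {\it Stochastic Process. Appl.} {\bf 35} (1990), 309--313.

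\bibitem{GR} L. Goldstein and G. Reinert, Stein's method for the Beta distribution and the P\'olya--Eggenberger urn. {\it J. Appl. Probab.} {\bf 50} (2013), 1187--1205.

\bibitem{Janson} S. Janson, Rate of convergence for traditional P\'olya urns. {\it J. Appl. Probab.} {\bf 57} (2020); arXiv:1911.09569.

\bibitem{LS} W. Lippitt and S. Sethuraman, On the use of Markovian stick-breaking priors. arXiv:2108.10849.

\bibitem{LST} W. Lippitt, S. Sethuraman and X. Tang, Stationarity and inference in multistate promoter models of stochastic gene expression via stick-breaking measures. arXiv:2108.10896.

\bibitem{Pem} A. Pemmasani, Occupation counts of rarely switching Markov chains: stratified local laws, support selection and the boundary layer. arXiv:2610.09258.

\bibitem{Pitman} J. Pitman, {\it Combinatorial Stochastic Processes}. Lecture Notes in Math. {\bf 1875}, Springer, 2006.

\bibitem{JS} J. Sethuraman, A constructive definition of Dirichlet priors. {\it Statist. Sinica} {\bf 4} (1994), 639--650.

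\bibitem{Tavare} S. Tavar\'e, The birth process with immigration, and the genealogical structure of large populations. {\it J. Math. Biol.} {\bf 25} (1987), 161--168.

\end{thebibliography}

\end{document}
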